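# Extremal solutions of the mean curvature equation are bounded but can jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mellet and Vovelle constructed the extremal solution of $-\operatorname{div}\big(\nabla u/\sqrt{1+|\nabla u|^2}\big)=H+\lambda u^p$. They proved that it is classical for radial data and left the general case open. We show that the general statement is false in every dimension $n\ge2$: for smooth data, the extremal solution can jump across a set of positive $(n-1)$-dimensional measure. In high dimensions this happens even for constant $H$ on an ellipsoid. On the other hand, the extremal solution is bounded in every dimension and for every convex nonlinearity, with a bound independent of the nonlinearity. In the plane, for constant $H$, every stable classical solution satisfies $|\nabla u|\le25$.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain with $C^3$ boundary, and let $\kappa$ be the sum of the principal curvatures of $\partial\Omega$. Put $Tu=\nabla u/\sqrt{1+|\nabla u|^2}$ and $Qu=-\operatorname{div}Tu$. For $\lambda\ge0$ we study
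$$Qu=H(x)+\lambda f(u),\quad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{$P_\lambda$}$$

We call $(\Omega,H)$ *admissible* if $H$ is Lipschitz, $\min H>0$, $H<\kappa$ on $\partial\Omega$, and for some $\varepsilon_0>0$
$$\int_AH\le(1-\varepsilon_0)P(A)\qquad\text{for all measurable }A\subset\Omega. \tag{1.1}$$
Here $P$ is the perimeter in $\mathbb R^n$. These are the hypotheses of Mellet and Vovelle [MV].

Throughout, $f\in C^{1,\alpha}_{\rm loc}([0,\infty))$ is convex, $f(0)=0$, and $f>0$ on $(0,\infty)$. Examples are $u^p$ with $p\ge1$ and $e^u-1$. The case $f(u)=u$ describes a pendent drop.

Let $\mathcal A(v)=\int_\Omega\sqrt{1+|Dv|^2}$. A *weak solution* is a nonnegative $u\in BV(\Omega)$ with zero trace and $uf(u)\in L^1$ such that
$$\mathcal A(u)\le\mathcal A(u+\zeta)+\int_{\partial\Omega}|\zeta|-\int_\Omega(H+\lambda f(u))\zeta\qquad\text{for all }\zeta\in BV\cap L^\infty(\Omega). \tag{1.2}$$
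For $f=u^p$ this is the notion used in [MV, Lemma 3.1]. A *classical solution* is a solution in $C^2(\overline\Omega)$. We say that $u$ *has a jump* if its jump set has positive $\mathcal H^{n-1}$ measure. Such a function is neither continuous nor in $W^{1,1}$.

### Previous results

For the Laplacian, the regularity of extremal solutions is a well-known problem of Brezis and Vázquez [BV]. They are smooth for $n\le9$, by Cabré, Figalli, Ros-Oton and Serra [CFRS]. They can be unbounded for $n\ge10$ [JL].

For $(P_\lambda)$, Huisken [H] obtained classical solutions for $f=u$ and small $\lambda$. For $f=u^p$, Mellet and Vovelle constructed bounded minimal weak solutions up to an extremal parameter. They proved that these are classical when $\Omega$ is a ball and $H$ is radial, and left regularity without symmetry open. Their proof of boundedness excludes exponential nonlinearities, for which they announced an extension.

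More recently, Xu [X] proved interior Morrey estimates for the gradient of stable solutions. He also gave local examples with unbounded gradient for specially chosen nonlinearities. Discontinuous solutions are known for one-dimensional Neumann problems; see [BCD] and its references. These results do not concern minimal solutions of $(P_\lambda)$. To my knowledge, the question of [MV] has remained open.

### New results

The first theorem shows that there is no critical dimension for boundedness.

**Theorem 1.** Let $(\Omega,H)$ be admissible. There is $\lambda^*\in(0,\infty)$ such that $(P_\lambda)$ has a weak solution exactly when $\lambda\le\lambda^*$. For such $\lambda$ there is a smallest weak solution $u_\lambda$, which is nondecreasing in $\lambda$. The extremal solution $u^*=u_{\lambda^*}$ satisfies
$$\|u^*\|_\infty\le 2^{n+6}\,\varepsilon_0^{-1}|\Omega|^{1/n}.$$

The main theorem answers the regularity question in the negative, in every dimension, on every admissible domain, and for every $f$.

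**Theorem 2.** Let $(\Omega,H_0)$ be admissible and $\delta\in(0,1)$. There is a nonnegative $k\in C_c^\infty(\Omega)$, supported in a ball of radius $\delta$ and with $\|k\|_{L^1}<\delta$, such that $(\Omega,H_0+k)$ is admissible and its minimal solution $u_\lambda$ has a jump for every $\lambda\in[\delta\lambda^*,\lambda^*]$.

Jumps can also occur with constant $H$ on a convex domain.

**Theorem 3.** Given $f$ and $\delta\in(0,1)$, the following holds for all sufficiently large $n$. There are an ellipsoid $\Omega\subset\mathbb R^n$, a constant $H\le\delta\min\kappa$ with $(\Omega,H)$ admissible, and $\lambda_1<\lambda^*$, such that for every $\lambda\in[\lambda_1,\lambda^*]$ the solution $u_\lambda$ has a jump and $(P_\lambda)$ has no classical solution.

In the plane, constant $H$ gives a universal gradient bound. A classical solution is *stable* if the second variation of its energy is nonnegative. Let $\lambda_c\le\lambda^*$ be the supremum of the $\lambda$ for which a classical solution exists. This is the usual definition of the extremal parameter in the semilinear theory. It is positive by the implicit function theorem.

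**Theorem 4.** Let $n=2$, and let $H$ be a constant with $0<H<\min\kappa$.

1. Every stable classical solution of $(P_\lambda)$ satisfies $|\nabla u|\le25$.
2. For every $\lambda\in[0,\lambda_c]$, the endpoint included, $u_\lambda$ is classical and $|\nabla u_\lambda|\le25$.
3. If $H\,P(\Omega)\le1/200$, then $\lambda_c=\lambda^*$, so $u^*$ is classical.

Since $P(\Omega)\le2\pi/\min\kappa$, part 3 shows that Theorem 3 fails in the plane for small $\delta$. I do not know whether part 3 holds without the smallness assumption, nor the least dimension in Theorem 3.

**Notation.** We write $g=\lambda f$ and $G(z)=\int_0^zg$. The mean curvature $\mathcal M_S$ of the boundary of a set $S$ is the sum of its principal curvatures, positive for balls. For $v\in BV$, $\nabla v$ is the density of $Dv$ and $D^sv$ is its singular part.

## 2. Tools

We use three standard facts.

**(T1) The Dirichlet problem** ([Gia]; [MV, §2]). If $(\Omega,q)$ is admissible, then
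$$\mathcal F_q(v)=\mathcal A(v)+\int_{\partial\Omega}|v|-\int_\Omega qv$$
has a unique minimizer in $BV(\Omega)$. It lies in $C^2(\overline\Omega)$, vanishes on $\partial\Omega$, and solves $Qv=q$. Lipschitz weak solutions of $(P_\lambda)$ are classical. Area and perimeter are submodular; for area this reads $\mathcal A(u\vee v)+\mathcal A(u\wedge v)\le\mathcal A(u)+\mathcal A(v)$.

**(T2) Subgraphs** ([Gi2, Chs. 14–15]; [Ma, Chs. 21, 26, 28]). Let $q$ be bounded, and let a bounded $v$ minimize $\mathcal A(v)-\int qv$ under compactly supported perturbations. Then its subgraph $E=\{z<v(x)\}$ locally minimizes $P(E)-\int_Eq(x)\,dx\,dz$.

For local minimizers of perimeter plus a bounded volume term, we take $\partial E$ to be the support of the perimeter measure. It is a $C^{1,\alpha}$ hypersurface near every point where a ball touches it, and everywhere if $n=2$. Suppose such minimizers $E_j$, with uniformly bounded volume terms, converge in $L^1_{\rm loc}$ to a set whose boundary is smooth near a point. Then near that point the $\partial E_j$ converge as $C^1$ graphs.

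**(T3) Touching.** With $E$ and $q$ as above, let $S$ have $C^2$ boundary near $(x_0,z_0)\in\partial S\cap\partial E$. If $S\subset E$ near this point, then $\mathcal M_S\ge\operatorname{ess\,liminf}_{x\to x_0}q$ there. If $E\subset S$ near it, then $\mathcal M_S\le\operatorname{ess\,limsup}_{x\to x_0}q$.

Indeed, otherwise one makes the contact strict and pushes $\partial S$ slightly across $\partial E$. The divergence theorem for the normal field of the parallel surfaces then shows that $E\cup S$, respectively $E\cap S$, has smaller energy than $E$.

The next lemma is how we detect jumps.

**Lemma 5.** Let $u$ be a bounded weak solution without a jump, and let $E$ be its subgraph. Wherever $\partial E\cap(\Omega\times\mathbb R)$ is $C^{1,\alpha}$, it is $C^2$ and $\mathcal M_E=H(x)+g(z)$. In particular, a $C^2$ set $S\subset E$ touching $\partial E$ at $(x,z)\in\Omega\times\mathbb R$ has $\mathcal M_S\ge H(x)+g(z)$ there.

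*Proof.* Where the tangent plane is not vertical, $u$ is $C^{1,\alpha}$ and the claim is standard. At a vertical tangent plane, rotate the $x$ coordinates so that locally $E=\{x_1<\varrho(x',z)\}$.

By slicing [AFP, Theorem 3.108], $u(\cdot,x')$ has a continuous representative for a.e. $x'$. For a.e. $(x',z)$, this representative is at least $z$ on one side of $\varrho(x',z)$ and at most $z$ on the other. It therefore equals $z$ at $\varrho(x',z)$.

By dominated convergence, the first variation of $\int_E(H+g(u(x)))$ under $\varrho\mapsto\varrho+t\phi$ is $\int(H(\varrho,x')+g(z))\phi$. So $\varrho$ solves the stated equation weakly, and Schauder theory gives $\varrho\in C^2$. The last assertion follows from (T2). ∎

## 3. Proof of Theorem 1

**Step 1: construction.** Let $\bar u$ be either a weak solution of $(P_{\bar\lambda})$, or a nonnegative function in $C^2(\overline\Omega)$ with $Q\bar u\ge H+\bar\lambda f(\bar u)$. In the second case $\bar u$ need not vanish on $\partial\Omega$. We show that $(P_\lambda)$ has a smallest weak solution for each $\lambda<\bar\lambda$.

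Put $\bar q=H+\bar\lambda f(\bar u)$. Taking $\zeta=1_A$ in (1.2), or using the divergence theorem, gives
$$\int_A\bar q\le P(A)\qquad(A\subset\Omega). \tag{3.1}$$

Following [MV], put $u^0=0$ and $q_j=H+g(u^j)$, and let $u^{j+1}$ minimize $\mathcal F_{q_j}$. Suppose $u^j\le\bar u$. Then $q_j\le(1-\lambda/\bar\lambda)H+(\lambda/\bar\lambda)\bar q$, so $(\Omega,q_j)$ is admissible and (T1) applies.

We also get $u^{j+1}\le\bar u$. For smooth $\bar u$ this is the comparison principle. For weak $\bar u$, (1.2) with $\zeta=(u^{j+1}-\bar u)_+$ and submodularity give $\mathcal F_{q_j}(u^{j+1}\wedge\bar u)\le\mathcal F_{q_j}(u^{j+1})$, and uniqueness applies. Thus the $u^j$ increase to a limit $u\le\bar u$, and $u\ge u^1>0$ in $\Omega$.

To control the trace, fix $\Lambda\ge\lambda$. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $a=\frac12\min_{\partial\Omega}(\kappa-H)$. Define $\beta$ on $[0,d_0]$ by
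$$\beta(0)=0,\qquad \frac{\beta'(d)}{\sqrt{1+\beta'(d)^2}}=1-a(d_0-d).$$
Then $\beta\le2\sqrt{d_0/a}$ and $\beta'(d_0)=+\infty$. For small $d_0$,
$$Q(\beta(d))\ge H+a-Cd_0>H+\Lambda f(\beta(d))\qquad\text{on }\{0<d<d_0\}.$$
Suppose $u^j\le\beta(d)$ on this strip. A positive maximum of $u^{j+1}-\beta(d)$ cannot lie in its interior, nor on $\{d=0\}$. The infinite slope excludes $\{d=d_0\}$. By induction,
$$u\le\beta(d)\quad\text{on }\{d\le d_0\}. \tag{3.2}$$

Since $\mathcal A(u^{j+1})\le|\Omega|+\int\bar q\bar u$, we have $u\in BV$. Passing to the limit in $\mathcal F_{q_j}(u^{j+1})\le\mathcal F_{q_j}(u+\zeta)$ gives (1.2). The comparison above shows that $u=:u_\lambda$ lies below every weak solution with parameter at least $\lambda$.

**Step 2: one-sided minimality** (compare [MV, §5.1]). Let $J(v)=\mathcal A(v)-\int(Hv+G(v))$. We claim that
$$J(u)\le J(v)\qquad\text{for all }v\in BV\text{ with }0\le v\le u. \tag{3.3}$$

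We first prove this for $u^j$, by induction. Let $0\le v\le u^{j+1}$ and $v'=v\vee u^j$. Submodularity and the induction hypothesis give $J(v')\le J(v)$. Moreover,
$$\mathcal A(u^{j+1})-\mathcal A(v')\le\int q_j(u^{j+1}-v')\le\int\big[H(u^{j+1}-v')+G(u^{j+1})-G(v')\big].$$
Hence $J(u^{j+1})\le J(v')\le J(v)$.

Now let $0\le v\le u$. We have $\mathcal A(v\vee u^j)\ge\mathcal A(u^j)$, and so $\mathcal A(v\wedge u^j)\le\mathcal A(v)$. Letting $j\to\infty$ in $J(u^j)\le J(v\wedge u^j)$ proves (3.3).

**Step 3: the bound.** For $k\ge0$ put
$$\zeta=(u-k)_+,\qquad V=\int|D\zeta|,\qquad m(k)=|\{u>k\}|,\qquad r(k)=m(k)^{1/n}.$$
Take $v=u\wedge k$ in (3.3). Since $g$ is convex, the trapezoid rule gives
$$V\le m(k)+\int H\zeta+\frac12\int(g(u)+g(k))\zeta .$$
By the coarea formula, (3.1) for $u$ gives $\int(H+g(u))\zeta\le V$, and (1.1) gives $\int H\zeta\le(1-\varepsilon_0)V$. Using these in turn, we get
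$$\int(g(u)-g(k))\zeta\le2m(k),\qquad \varepsilon_0V\le2m(k)+g(k)\int\zeta. \tag{3.4}$$

Put $\ell=2^{n+2}r(k)/\varepsilon_0$. There are two cases.

- Suppose $g(k)r(k)\le\varepsilon_0/2$. The Sobolev inequality gives $\int\zeta\le r(k)V$. The second inequality in (3.4) then yields $\int\zeta\le4r(k)m(k)/\varepsilon_0$. Hence $r(k+\ell)\le r(k)/2$.
- Suppose $g(k)r(k)>\varepsilon_0/2$. Convexity gives $g(u)-g(k)\ge g(k)\zeta/k$ on $\{u>k\}$. The first inequality in (3.4) then yields $\int\zeta^2\le4k\,r(k)m(k)/\varepsilon_0$. Hence $r(k+\sqrt{k\ell})\le r(k)/2$.

In both cases, increasing $\sqrt k$ by $\sqrt\ell$ at least halves $r$. Start at $k=0$ and sum the geometric series. Since $(1-2^{-1/2})^{-2}<16$, we obtain $\|u\|_\infty\le2^{n+6}|\Omega|^{1/n}/\varepsilon_0$.

**Step 4: the extremal parameter.** Let $\lambda^*$ be the supremum of the parameters with a weak solution. Put $L=2^{n+7}|\Omega|^{1/n}/\varepsilon_0$, and suppose $\lambda f(L)|\Omega|^{1/n}\le\varepsilon_0/2$.

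If $u^j\le L$, the isoperimetric inequality shows that $q_j$ satisfies (1.1) with $\varepsilon_0/2$. Step 3, with $g=0$ and $q_j$ in place of $H$, then gives $u^{j+1}\le L$. So the iteration converges to a weak solution. Together with (3.1) for $A=\Omega$, this shows
$$\frac{\varepsilon_0}{2f(L)|\Omega|^{1/n}}\le\lambda^*\le\frac{P(\Omega)}{\int f(u^1)}. \tag{3.5}$$

Finally let $0<\mu\le\lambda^*$. The bound in Step 3 and the barrier (3.2) are uniform for $\lambda<\mu$. As in Step 1, $\lim_{\lambda\uparrow\mu}u_\lambda$ is a weak solution of $(P_\mu)$ that lies below every other one. So $u_\mu=\lim_{\lambda\uparrow\mu}u_\lambda$, and it satisfies the same bound and (3.2). ∎

## 4. Proof of Theorem 2

We first build a discontinuous curvature that forces a vertical wall, whatever the surrounding solution does. We then smooth it. Without a jump, the increasing source would make the wall overhang, which a subgraph cannot do. The first step is inspired by Giusti's uniqueness theorem for extremal domains [Gi1].

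### The model

Write $r=|x|$, $e_r=x/r$, $D_1=B_1$ and $D_2=B_2\setminus\overline B_1$.

On $D_1$ let $U=\sqrt{1-r^2}+\tau x_1$. Its graph is half of an ellipsoid. Fix $\tau>0$ so small that its mean curvature $QU$, which is continuous on $\overline D_1$, exceeds $n-\frac12$.

On $D_2$ let $U$ be radial, with
$$-TU=\Big[\Big(1-\frac{c_n}n\Big)r^{1-n}+\frac{c_n}n\,r\Big]e_r,\qquad c_n=n\,\frac{2^{n-1}-1}{2^n-1}\le n-\frac43 .$$
The bracket is positive, strictly convex, and equal to $1$ at $r=1,2$. So $U$ is smooth in $D_2$, extends continuously to $\overline D_2$, and satisfies $QU=c_n$.

Set $X=-TU$ on $D_1\cup D_2$ and $X=(2/r)^{n-1}e_r$ for $r>2$. Then $X$ extends continuously to $\mathbb R^n$, with $|X|\le1$ and $X=e_r$ on $\{r=1\}\cup\{r=2\}$. The function $h=\operatorname{div}X$ is bounded and nonnegative, and it vanishes outside $B_2$.

**Lemma 6.** There is $\eta_0>0$ with the following property. Let $\|q-h\|_{L^\infty(B_3)}\le\eta_0$, and let $v\in BV\cap L^\infty(B_3)$ minimize $\mathcal A(v)-\int qv$ under compactly supported perturbations. Then the subgraph of $v$ coincides with $B_1\times\mathbb R$ near some point of $\partial B_1\times\mathbb R$.

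*Proof.* Suppose $v_j,q_j$ are counterexamples with $\eta_j=\|q_j-h\|_\infty\to0$. Smooth variations show that $X_j=-Tv_j$ has divergence $q_j$. We have
$$|(X_j-X)\cdot e_r|\le(1-X_j\cdot e_r)+(1-X\cdot e_r).$$
The divergence theorem therefore gives, for a.e. $r<3$,
$$\int_{\partial B_r}|(X_j-X)\cdot e_r|\le2\int_{\partial B_r}(1-X\cdot e_r)+C\eta_j. \tag{4.1}$$
The integral on the right tends to $0$ as $r\to1$ or $r\to2$.

Fix $i\in\{1,2\}$. Let $c^i_j$ be a median of $v_j-U$ on $D_i$, and put $\theta_j=\arctan(v_j-U-c_j^i)$. Let $\chi\in C_c^\infty(D_i)$ be a radial cutoff with $0\le\chi\le1$, $|\nabla\chi|\le2/\sigma$, and $\chi=1$ at distance at least $\sigma$ from $\partial D_i$.

By the chain rule in $BV$, $D^s\theta_j$ is $D^sv_j$ times a function with values in $[0,1]$. Comparing $v_j$ with $v_j-t\chi\theta_j$ as $t\downarrow0$ thus gives
$$0\le\int X_j\cdot\nabla(\chi\theta_j)-\int\chi\,|D^s\theta_j|+\int q_j\chi\theta_j .$$
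Subtract the identity $\int X\cdot D(\chi\theta_j)+\int h\chi\theta_j=0$ and use (4.1). This yields
$$\int\chi\,(Tv_j-TU)\cdot\nabla\theta_j+\int\chi(1-|X|)\,|D^s\theta_j|\le C\eta_j+o(1),$$
where $o(1)\to0$ as $\sigma\to0$, uniformly in $j$.

Both integrands are nonnegative. On a compact set $K\subset D_i$ we have $1-|X|\ge c_K>0$ and
$$(Tv_j-TU)\cdot\nabla\theta_j\ge c_K\min(|\nabla\theta_j|,|\nabla\theta_j|^2).$$
Hence $|D\theta_j|(K)\to0$. Since $D_i$ is connected and $0$ is a median of $\theta_j$, it follows that $v_j-c_j^i\to U$ in measure on $D_i$.

Translate vertically so that $c_j^1=0$, and pass to a subsequence with $c_j^2\to c\in[-\infty,\infty]$. On $\partial B_1$, the inner trace of the limit is $\tau x_1$, while the outer trace is a constant, possibly infinite. Choose a point where they differ and a height strictly between them.

Near the resulting point of the cylinder, the subgraphs $E_j$ converge to $B_1\times\mathbb R$ or to its complement. By (T2), $\partial E_j$ is there a graph $r=\varrho_j$ over a fixed patch $W\subset\partial B_1\times\mathbb R$, and $\varrho_j\to1$ in $C^1$.

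Fix an open set $W'\Subset W$ and a small $\alpha>0$. For large $j$ and every $Z\in W'$, the function $\varrho_j-\alpha|\cdot-Z|^2$ has an interior maximum in $W$, and $\varrho_j+\alpha|\cdot-Z|^2$ has an interior minimum. These give touching surfaces whose mean curvature, oriented like the cylinder, is within $\frac14$ of $n-1$.

If the limit is the complement of the cylinder, (T3) gives $-(n-1)+\frac14\ge-\eta_j$, which is false for large $j$. So the limit is the cylinder.

If $\varrho_j(Z)>1$, the maximum occurs where $r>1$, and (T3) gives $n-\frac54\le n-\frac43+\eta_j$. If $\varrho_j(Z)<1$, the minimum occurs where $r<1$, and (T3) gives $n-\frac34\ge n-\frac12-\eta_j$. Both are false for large $j$. Thus $\varrho_j\equiv1$ on $W'$, a contradiction. ∎

### The coefficient

Let $v_0$ solve $Qv_0=H_0$ with zero boundary values. Place the origin at a maximum point of $v_0$. Then $|Tv_0|\le\min(1-\varepsilon_1,C|x|)$ for some $\varepsilon_1>0$. Fix $\eta\in(0,\varepsilon_1)$ with $\eta\|h\|_\infty\le\eta_0/2$.

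For $0<\epsilon<1$, let $h_\epsilon$ and $X_\epsilon$ be the mollifications of $h$ and $X$ by a radially decreasing kernel supported in $B_\epsilon$. For small $\rho>0$ define
$$H(x)=H_0(x)+\frac{1-\eta}{\rho}\,h_\epsilon(x/\rho)=\operatorname{div}\big[-Tv_0+(1-\eta)X_\epsilon(x/\rho)\big].$$

The field in brackets has norm at most $1-\eta+C\sqrt\rho$ for $|x|\le\sqrt\rho$. Elsewhere its norm is at most $1-\varepsilon_1+C\rho^{(n-1)/2}$. So for all small $\rho$ and all $\epsilon$, the pair $(\Omega,H)$ is admissible with $\varepsilon_0=\eta/2$.

Since $u^1\ge v_0$, Theorem 1 and (3.5) give constants independent of $\rho$ and $\epsilon$ such that
$$u_\lambda\le L,\qquad 0<\lambda_0\le\lambda^*\le\Lambda.$$
Now fix $\rho$ so small that
$$\rho(\|H_0\|_\infty+\Lambda f(L))\le\eta_0/2,\qquad 3\rho<\delta,\qquad \rho^{n-1}\int h<\delta.$$
We claim that $k=H-H_0$ works for all small $\epsilon$.

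### The contradiction

Otherwise there are $\epsilon_j\to0$ and $\lambda_j\in[\delta\lambda_0,\Lambda]$ whose minimal solutions $u_j$ have no jump. The functions $v_j(x)=u_j(\rho x)/\rho$ are bounded in $BV\cap L^\infty$. They are minimizers for the uniformly bounded curvatures
$$q_j=(1-\eta)h_{\epsilon_j}+\rho H_0(\rho x)+\rho\lambda_jf(\rho v_j).$$
Along a subsequence, $v_j\to v$ and $q_j\to q$ in $L^1$. By lower semicontinuity, $v$ is a minimizer for $q$. Our choices give $\|q-h\|_\infty\le\eta_0$.

By Lemma 6 and (T2), near some point of $\partial B_1\times\mathbb R$ the subgraph of $v_j$ is $\{r<\varrho_j(\vartheta,z)\}$, where $\vartheta=x/r$ and $\varrho_j\to1$ in $C^1$. Because it is a subgraph, $\varrho_j$ is nonincreasing in $z$. By Lemma 5, its mean curvature is
$$\mathcal M_j(\vartheta,z)=(1-\eta)h_{\epsilon_j}(\varrho_j\vartheta)+\rho H_0(\rho\varrho_j\vartheta)+\rho\lambda_jf(\rho z).$$

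Let $h^-(\vartheta)>c_n$ be the inner trace of $h$ on $\partial B_1$. Let $\chi_\epsilon(r)$ be the mollification of $1_{B_1}$, which is nonincreasing in $r$. Uniformly as $\epsilon\to0$ and $r\to1$,
$$h_\epsilon(r\vartheta)=c_n+(h^-(\vartheta)-c_n)\chi_\epsilon(r)+o(1).$$
Also $f(a+b)-f(a)\ge f(b)$ for $a,b\ge0$. So for a fixed small $\ell>0$, uniformly on a smaller patch,
$$\mathcal M_j(\vartheta,z+\ell)-\mathcal M_j(\vartheta,z)\ge\rho\,\delta\lambda_0f(\rho\ell)-o(1). \tag{4.2}$$

On the other hand, the mean curvature of a graph over the cylinder has the form $\operatorname{div}a(\varrho,\nabla\varrho)+b(\varrho,\nabla\varrho)$ with $a,b$ smooth. The $C^1$ convergence therefore gives $\mathcal M_j\to n-1$ in distributions. This contradicts (4.2). ∎

## 5. Proof of Theorem 3

We use many dimensions to imitate a time variable. This idea goes back to Perelman and was developed by Davey [D].

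### The domain

For $b>0$ let
$$\gamma=b+f,\qquad \tau(z)=\int_0^z\frac1\gamma,\qquad t_*=\tau(3),\qquad t_1=\frac{\tau(2)+\tau(3)}2,\qquad a=\frac{2bt_*}\delta .$$
As $b\to0$, dominated convergence gives $a\to0$, while $t_*-t_1\ge1/(2\gamma(3))$. Fix $b$ so that
$$f(1)(t_*-t_1)>a. \tag{5.1}$$
Then fix $\theta,\sigma\in(0,1)$ with
$$\tau(2+\sigma)<\theta\,(t_1-t_*\sigma^2/a^2). \tag{5.2}$$
None of these constants depends on $n$.

Write $x=(x_1,y)\in\mathbb R\times\mathbb R^{n-1}$, and set
$$N=\sqrt n,\qquad t(y)=t_*-\frac{N|y|^2}{2(n-1)},\qquad \Omega=\{t_*x_1^2/a^2<t(y)\},\qquad H=Nb.$$
The ellipsoid $\Omega$ has one semi-axis $a$ and $n-1$ semi-axes $R=\sqrt{2t_*(n-1)/N}$. For large $n$ we have $R>a$, so $\kappa\ge(n-1)a/R^2=H/\delta$.

Moreover, $H$ is the divergence of the field $(0,Hy/(n-1))$, whose supremum on $\Omega$ tends to $0$. So $(\Omega,H)$ is admissible for large $n$.

On $\{t\ge0\}$ we have $\Delta t=-N$, $D^2t=-\frac N{n-1}I$ and $|\nabla t|^2=O(1/N)$. Let $S=\{\Psi(x_1,z,t(y))<0\}$. The formula $\mathcal M_S=(\Delta\Psi-D^2\Psi(\nu,\nu))/|\nabla\Psi|$, with $\nu$ the unit normal, gives
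$$\mathcal M_S=-N\,\frac{\Psi_t}{\sqrt{\Psi_{x_1}^2+\Psi_z^2}}+O(1). \tag{5.3}$$
The error is uniform in $n$ when $\Psi$ is bounded in $C^2$ and the denominator is bounded below. This holds for the three families used next.

### Weak solutions exist beyond $\lambda=N$

Let $\Theta=\tau(4)/t_*>1$ and $\bar u=\tau^{-1}(\Theta t)$. By (5.3), for large $n$,
$$Q\bar u=N\Theta\gamma(\bar u)+O(1)\ge H+\tfrac{1+\Theta}2Nf(\bar u).$$
Step 1 of Section 3 gives $\lambda^*>N=:\lambda_1$.

### They must jump

Let $\lambda\ge N$. Suppose $u$ is either a classical solution or a minimal solution without a jump, and let $E$ be its subgraph. The interior $E^\circ$ contains $\Omega\times\{0\}$. By continuity or by (3.2), $\overline E\cap\{z\ge1\}$ is a compact subset of $\Omega\times\mathbb R$.

First consider the compact sets
$$S_c=\{z\ge0,\ \tau(z)\le\theta(t-t_*x_1^2/a^2-c)\}\subset\Omega\times\mathbb R,\qquad 0<c\le t_*.$$
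The set $S_{t_*}$ is the origin, so it lies in $E^\circ$. Decrease $c$. A first contact with $\partial E$ would occur at a height $z>0$. There (5.3) gives
$$\mathcal M_{S_c}=N\theta\gamma(z)+O(1)<H+\lambda f(z),$$
contrary to Lemma 5. Hence every $S_c$ lies in $E^\circ$.

Next consider the tubes
$$K_V=\{(x_1-V(t-t_1))^2+(z-2)^2\le\sigma^2,\ t\ge t_1\},\qquad0\le V\le f(1).$$
By (5.2), $K_0\subset S_c\subset E^\circ$ for small $c$. The end $K_V\cap\{t=t_1\}$ does not depend on $V$. So, as $V$ increases, a first contact with $\partial E$ would occur on the lateral boundary, at a point of $\Omega\times(1,3)$. There
$$\mathcal M_{K_V}\le NV+O(1)<N(b+f(1))\le H+\lambda f(z),$$
again contrary to Lemma 5.

Thus $K_{f(1)}\subset\Omega\times\mathbb R$. But $K_{f(1)}$ contains a point with $y=0$ and $x_1=f(1)(t_*-t_1)$, which contradicts (5.1). ∎

## 6. Proof of Theorem 4

Replacing $u$ by $Hu(\cdot/H)$, we may assume $H=1$. This preserves gradients and the hypotheses on $g$.

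Now $\kappa>1$. By Blaschke's rolling theorem, $\Omega$ lies in the disc of radius $1/\min\kappa<1$ tangent at any given boundary point. In particular $|\Omega|\le\pi$, and (1.1) holds with $\varepsilon_0=\frac12$.

Let $p$ be the support function of $\Omega$. Since $p+p''=1/\kappa<1$, the function $1-p$ is the support function of a convex set. Its area is
$$\frac12\int_0^{2\pi}(1-p)(1-p-p'')=\pi-P(\Omega)+|\Omega|.$$
Therefore
$$P(\Omega)-|\Omega|\le\pi. \tag{6.1}$$

The proof turns on the following condition on a height $M$:
$$M\le1.35,\qquad G(M)^2+2\int_0^MG\le0.61. \tag{6.2}$$
We show first that it gives the gradient bound, and then that stability gives (6.2).

### From height to gradient

**Lemma 7.** Let $u\le M$ be a weak solution that tends to zero uniformly at $\partial\Omega$. If (6.2) holds, then $u$ is classical and $|\nabla u|\le25$.

*Proof.* We use the two-point method of Andrews and Xiong [AX]. Consider
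$$\psi'=1+g-K\sqrt{1-\psi^2},\qquad\psi(0)=\tfrac1{25}. \tag{6.3}$$

*The profile.* First take $K\equiv1$. Put $\omega(s)=1-\sqrt{1-s^2}$, $Y=G(M)<0.79$ and $W=\psi-G$. Then $W'=\omega(W+G)$. As long as $W\le0.2$,
$$W'\le\omega(0.2)+\frac{(0.4+Y)\,G}{D},\qquad D=\sqrt{0.96}+\sqrt{1-(0.2+Y)^2}.$$
By (6.2),
$$(0.4+Y)\int_0^MG\le\tfrac12(0.4+Y)(0.61-Y^2).$$
For $Y\le0.6$, the right side is at most $0.185$ and $D\ge1.5$. For $Y\ge0.6$, it is at most $0.125$ and $D\ge0.97$. Also $M\omega(0.2)\le0.028$. Hence
$$W\le0.04+0.028+0.13<0.2.$$
So $\psi$ exists on $[0,M]$ and stays below $0.99$.

By continuous dependence, we may instead take $K(z)=1-\epsilon z$ with small $\epsilon>0$, and still have $\frac1{25}\le\psi<1$ on $[0,M]$.

Put $s=\sqrt{1-\psi^2}$ and $\rho(z)=\int_0^z\psi/s$. Extend $\rho$ to a $C^2$ diffeomorphism of $\mathbb R$, and let $U=\rho^{-1}$. Then $U'=s/\psi$ and $U''=-\psi'/\psi^3$, evaluated at $U$. At a point where $\nabla\phi=\xi$ is a unit vector, and with $\tau\perp\xi$ a unit vector,
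$$Q(U(\phi))=\psi'-s\,(\phi_{\tau\tau}+\psi^2\phi_{\xi\xi}).$$

Let $u^\pm$ be the essential upper and lower semicontinuous envelopes of $u$. By (T3) and (6.3), test functions with unit gradient satisfy
$$\begin{aligned}-\phi_{\tau\tau}-\psi(u^+)^2\phi_{\xi\xi}&\le K(u^+)&&\text{if $\phi$ touches $\rho(u^+)$ from above},\\ -\phi_{\tau\tau}-\psi(u^-)^2\phi_{\xi\xi}&\ge K(u^-)&&\text{if $\phi$ touches $\rho(u^-)$ from below}.\end{aligned} \tag{6.4}$$
Since (T3) holds for all gradients and $Q$ is continuous in the jet, (6.4) also holds for limiting jets with unit gradient.

*The two-point function.* Suppose that
$$\rho(u^+(x))-\rho(u^-(y))-|x-y|$$
has a positive maximum over $\overline\Omega\times\overline\Omega$ at $(x,y)$. Then $x\in\Omega$ and $u^+(x)>u^-(y)$. There are three cases.

- *$x=y$.* The surface $\partial E$ is $C^1$ and contains a vertical segment over $x$. Its tangent plane at $(x,u^+(x))$ is therefore vertical. But maximality places $E$ locally below a cone of finite slope with that vertex. This is impossible.

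- *$y\in\partial\Omega$.* Then $|x-y|=\operatorname{dist}(x,\partial\Omega)<1$. Let $B_1(c)\supset\Omega$ be tangent at $y$. We have $\operatorname{dist}(\cdot,\partial\Omega)\le1-|\cdot-c|$, with equality at $x$. So a constant minus $|\cdot-c|$ touches $\rho(u^+)$ from above at $x$. Now (6.4) gives $1<1/|x-c|\le K\le1$, a contradiction.

- *$y\in\Omega$ and $y\ne x$.* Let $\xi=(x-y)/|x-y|$. The Hessian of $|x-y|$ annihilates $(\tau,\tau)$, $(\xi,0)$ and $(0,\xi)$. The theorem of sums [CIL, Theorem 3.2] gives a limiting superjet $(\xi,X^+)$ of $\rho(u^+)$ at $x$ and a limiting subjet $(\xi,X^-)$ of $\rho(u^-)$ at $y$, with
$$X^+_{\tau\tau}\le X^-_{\tau\tau},\qquad X^+_{\xi\xi}\le0\le X^-_{\xi\xi}.$$
By (6.4), $K(u^+(x))\ge K(u^-(y))$. This is impossible because $K$ is strictly decreasing.

So $\rho(u)$ is $1$-Lipschitz. Since $\rho'\ge\frac1{25}$, the lemma follows from (T1). ∎

### From stability to height

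For $v\ge0$ write $S(v)=\{x\in\Omega,\ 0<z<v(x)\}$. On the boundary of a set, $w$ denotes the vertical component of the outer normal and $A$ the second fundamental form.

**Lemma 8.** Let $\bar u$ be a classical solution of $(P_{\bar\lambda})$ with $\bar\lambda\ge\lambda$. Let $F\subset S(\bar u)$ be open and nonempty, and put $M=\sup_Fz$. Suppose $\Sigma=\partial F\cap\{z>0\}$ is a $C^2$ surface of finite area, has mean curvature $1+g(z)$, and meets every level in $(0,M)$. Suppose also that
$$\int_\Sigma(|A|^2+g'(z)w)\phi^2\le\int_\Sigma|\nabla_\Sigma\phi|^2 \tag{6.5}$$
for all compactly supported Lipschitz $\phi$. Then (6.2) holds.

*Proof.* Let $p$ be continuous and nondecreasing, with $p(0)=0$. The divergence theorem for the field $p(z)e_3$, and approximation, give
$$0\le\int_\Sigma p(z)\,w\le\int_\Omega p(\bar u). \tag{6.6}$$
Since $\Delta_\Sigma z=-(1+g)w$, every Lipschitz $p$ with $p(0)=0$ satisfies
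$$\int_\Sigma p'\,|\nabla_\Sigma z|^2=\int_\Sigma(1+g)\,p\,w. \tag{6.7}$$
Here and in (6.5), Lipschitz functions of $z$ that vanish at $0$ are allowed, by truncation and finiteness of the area.

In the spirit of Nedev [N], we test with a function adapted to $g$, namely $\varphi=\sqrt{2G}$. The function $2g'G-g^2$ vanishes at $0$. It is nondecreasing, because its distributional derivative is $2Gg''\ge0$. In particular $\varphi'^2\le g'$.

Using (6.5), (6.7), (6.6), (3.1) and (6.1) in turn,
$$\int_\Sigma2G|A|^2\le\int_\Sigma\big[g-(2g'G-g^2)\big]w\le\int_\Omega g(\bar u)\le P(\Omega)-|\Omega|\le\pi. \tag{6.8}$$
The function $z(zg'-g)$ is also nondecreasing. Testing with $\phi=z$ therefore gives
$$\int_\Sigma z^2|A|^2\le\int_\Sigma\big[z-z(zg'-g)\big]w\le|F|\le\pi M. \tag{6.9}$$

We now bound these integrals from below. For a.e. $t\in(0,M)$, the level set $\Sigma\cap\{z=t\}$ is a nonempty union of closed curves. Let $k_0$ be their planar curvature, and let $k$ be the normal curvature of $\Sigma$ along them. Then $|k|=|\nabla_\Sigma z|\,|k_0|$ and $\int|k_0|\ge2\pi$. Moreover,
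$$|A|^2\ge k^2+(1+g-k)^2\ge2(\sqrt2-1)(1+g)|k|.$$
By the coarea formula, every $p\ge0$ satisfies
$$\int_\Sigma p(z)|A|^2\ge4\pi(\sqrt2-1)\int_0^M(1+g)\,p .$$
Combining this with (6.8) and (6.9) gives
$$G(M)^2+2\int_0^MG\le\frac{\sqrt2+1}4<0.61,\qquad M^2\le\frac{3(\sqrt2+1)}4<1.35^2.\qquad∎$$

### Proof of part 1

A vertical variation $\xi$ of a graph has normal component $\phi=w\xi$, and stability takes the form (6.5). Apply Lemma 8 with $\bar u=u$ and $F=S(u)$, and then apply Lemma 7.

### Proof of part 2

Let $0<\lambda<\lambda_c$, and choose a classical solution $\bar u$ with parameter $\bar\lambda>\lambda$. We do not yet know that $u_\lambda$ is smooth, so we enclose it in a stable surface.

For bounded $F\subset\Omega\times(0,\infty)$, let $\mathcal P(F)$ be the perimeter of $F\cup\{z<0\}$ in $\overline\Omega\times\mathbb R$. Let $v\in C^2(\overline\Omega)$ be nonnegative and vanish on $\partial\Omega$. The divergence theorem for the vertically invariant unit normal of its graph shows that $S(v)$ minimizes $\mathcal P(F)-\int_FQv$. By submodularity,
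$$\mathcal P(F\cap S(v))\le\mathcal P(F)-\int_{F\setminus S(v)}Qv,\qquad\mathcal P(F\cup S(v))\le\mathcal P(F)+\int_{S(v)\setminus F}Qv. \tag{6.10}$$

Let $F$ minimize $\mathcal P(F)-\int_F(1+g(z))$ among subsets of $S(\bar u)$. By the first inequality in (6.10), $F$ also minimizes
$$\mathcal P(F)-\int_F\min\{1+g(z),\,Q\bar u(x)\}$$
among all bounded subsets of $\Omega\times(0,\infty)$.

Because $\bar\lambda>\lambda$, the last integrand equals $1+g(z)$ in a neighborhood of $\overline{S(\bar u)}\cap\{z>0\}$. By (T2) and Schauder theory, $\Sigma=\partial F\cap\{z>0\}$ is a $C^2$ surface with mean curvature $1+g(z)$. Minimality gives (6.5).

The surface meets every level between $0$ and $M=\sup_Fz$. Otherwise the part of $F$ above a missing level could be lifted slightly. That would lower the energy, since $g$ is strictly increasing.

Finally, the iterates of Section 3 satisfy $S(u^j)\subset F$ up to null sets. Indeed, suppose this holds for $j$. Then $1+g(z)>1+g(u^j)=Qu^{j+1}$ a.e. on $S(u^{j+1})\setminus F$. If that set had positive measure, the second inequality in (6.10) would make $F\cup S(u^{j+1})\subset S(\bar u)$ a better competitor.

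Thus $F$ is nonempty and $u_\lambda\le M$. Lemmas 8 and 7 give the claim for $0<\lambda<\lambda_c$. The case $\lambda=0$ is covered by part 1. The case $\lambda=\lambda_c$ follows from $u_{\lambda_c}=\lim_{\lambda\uparrow\lambda_c}u_\lambda$ and (T1).

### Proof of part 3

Now $\epsilon:=P(\Omega)\le1/200$. Let $0<\lambda<\lambda^*$, $u=u_\lambda$ and $M=\|u\|_\infty$. By Lemma 7, it suffices to prove (6.2). Theorem 1 gives $M\le2^9\epsilon/\sqrt{4\pi}<0.73$.

Let $\Sigma$ be the $C^1$ boundary of the subgraph of $u$ in $\Omega\times\mathbb R$. On it $w\ge0$; put $s=\sqrt{1-w^2}$. In integrals over $\Omega$, functions of $z$ are evaluated at $u$. Thus $\int_\Sigma p\,w=\int_\Omega p$.

For Lipschitz $p$ with $p(0)=0$ and for small $|t|$, the area formula gives
$$\mathcal A(u-tp(u))=\int_\Sigma\sqrt{w^2+(1-tp')^2s^2}.$$
So (1.2) implies
$$\int_\Sigma p's^2=\int_\Omega(1+g)p. \tag{6.11}$$

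Take $p=\varphi=\sqrt{2G}$. By (6.11), the first derivative of $J(u-t\varphi(u))$ vanishes at $t=0$. By (3.3), the second derivative is nonnegative. Since $\varphi'^2\le g'$, this gives $\int_\Omega2g'G\le\int_\Sigma g's^2w^2$. Using (6.11) with $p=g$, and then (3.1),
$$\int_\Sigma g's^4+\int_\Omega(2g'G-g^2)\le\int_\Omega g\le\epsilon. \tag{6.12}$$

Next put $\chi=\min(G,1)$ and $p=g\chi$, so that $g'\chi\le p'\le3g'\chi$. Let $B$ be the common value of the two sides of (6.11). From $1\le w+s^2$ and (6.12),
$$\int_\Sigma g'\chi^2\le\int_\Omega g'G\chi+B\le\tfrac12\epsilon+\tfrac32B.$$
Cauchy–Schwarz and (6.12) give $B^2\le9\epsilon(\frac12\epsilon+\frac32B)$. Hence $B\le14\epsilon$.

Suppose $G(M)>\frac14$, and let $G(t_0)=\frac14$. With $q=1+g(u)$, we have
$$\int_{\{u>t_0\}}q^2\le\int_\Omega q+4B\le57\epsilon.$$

Put $m(t)=|\{u>t\}|$, $\Phi(t)=\int_{\{u>t\}}q$ and $\Sigma_t=\Sigma\cap\{z=t\}$. For a.e. $t\in(t_0,M)$, the coarea formula, (6.11) and the isoperimetric inequality give
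$$\int_{\Sigma_t}s=\Phi,\qquad\int_{\Sigma_t}\frac ws\le-m',\qquad\mathcal H^1(\Sigma_t)^2\ge4\pi m.$$
Since $1/s\le s+w/s$, Cauchy–Schwarz yields $4\pi m\le\Phi(\Phi-m')$. Also $\Phi^2\le57\epsilon\,m\le2\pi m$. Therefore $2\pi m\le-\Phi m'$.

Let $\hat q$ be the decreasing rearrangement of $q$. Changing variables to $\mu=m(t)$ and using Hardy's inequality,
$$G(M)-\frac14\le\int_{t_0}^M(1+g)\,dt\le\frac1{2\pi}\int_0^{m(t_0)}\hat q(\mu)\Big(\frac1\mu\int_0^\mu\hat q\Big)d\mu\le\frac{57\epsilon}\pi .$$
In all cases $G(M)<0.35$. Since $G$ is convex,
$$G(M)^2+2\int_0^MG\le G(M)^2+MG(M)<0.61.$$
This proves (6.2). Hence $u_\lambda$ is classical for every $\lambda<\lambda^*$, and $\lambda_c=\lambda^*$. ∎
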